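\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Q}{\mathcal{Q}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Travelling waves of the nonlocal Gross--Pitaevskii equation]
{On travelling waves of the nonlocal Gross--Pitaevskii equation in two and three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct nonconstant finite energy travelling waves of the nonlocal Gross--Pitaevskii equation, that is, solutions of
\[
ic\,\partial_1u+\Delta u+u\big(W*(1-|u|^2)\big)=0\quad\text{in }\R^N\ (N=2,3).
\]
If the Landau speed is set by phonons or by a non-degenerate roton minimum, small waves exist at every speed slightly below it, provided in the roton case that an explicit constant is positive. This proviso holds for all positive definite kernels. The roton waves are wave packets whose envelopes converge to Davey--Stewartson ground states. If the constant is negative, there are no small waves up to the Landau speed. For positive definite kernels we also obtain waves at almost every speed below the Landau speed.
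\end{abstract}
\maketitle

\section{Introduction}
A superfluid whose particles interact through a potential $W$ is modelled by the nonlocal Gross--Pitaevskii equation
\begin{equation}\label{GP}
i\partial_t\Psi+\Delta\Psi+\Psi\big(W*(1-|\Psi|^2)\big)=0,\qquad \Psi:\R\times\R^N\to\mathbb C,
\end{equation}
with $|\Psi|\to1$ at infinity. Throughout, $N\in\{2,3\}$, convolution with $W$ is the Fourier multiplier with a real, even, bounded symbol $\widehat W$, and
\begin{equation}\label{stable}
M_0(\xi):=|\xi|^2+2\widehat W(\xi)\ge m_0>0 .
\end{equation}
Small perturbations of $\Psi=1$ have frequency $|\xi|M_0(\xi)^{1/2}$, so \eqref{stable} is a stability condition on the constant state. The usual, local equation is the case $\widehat W=1$. A nonlocal kernel is needed to describe dipolar gases and the roton minimum of liquid helium \cite{PR,BR}.

We ask whether \eqref{GP} has travelling waves $\Psi=u(x+cte_1)$ of finite energy. These are the solutions of
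\begin{equation}\label{TW}
ic\,\partial_1u+\Delta u+u\big(W*(1-|u|^2)\big)=0
\end{equation}
in the space $\mathcal E=\{u\in H^1_{loc}:\nabla u\in L^2,\ |u|^2-1\in L^2\}$, and their energy is
\[
E(u)=\frac12\int|\nabla u|^2+\frac14\int (W*n)\,n,\qquad n=|u|^2-1 .
\]
The natural range of speeds is $0<c<c_L$, where the \emph{Landau speed} $c_L$ is defined by
\[
c_L^2=\operatorname*{ess\,inf}_{\xi}\frac{M_0(\xi)}{\sigma(\xi)},\qquad \sigma(\xi)=\frac{\xi_1^2}{|\xi|^2}.
\]

For the local equation the question goes back to Jones and Roberts \cite{JR}, and existence is now well understood. After the constructions in \cite{BS,BGS}, Mari\c s \cite{M} reached every subsonic speed for $N\geq3$. For $N=2$, Bellazzini and Ruiz \cite{BeR} reached almost every subsonic speed, and Gui, Lai, Qin and Wei \cite{GLQW} every one. For nonlocal kernels, de Laire proved global well-posedness \cite{dL1} and, under conditions on $W$, non-existence of supersonic waves for $N\ge2$ \cite{dL2}. Waves have been constructed on the line by de Laire and Mennuni \cite{dLM} and by de Laire and L\'opez-Mart\'{\i}nez \cite{dLL}; see \cite{dLDL} for computations with a roton minimum. In higher dimensions there is numerical work on related models \cite{BR}, but we know of no existence theorem. The dilation arguments of \cite{M} do not carry over directly, because a dilation changes the kernel.

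To see what to expect, put $\xi=(\xi_1,\xi_\perp)$ and
\[
M_c(\xi)=M_0(\xi)-c^2\sigma(\xi),\qquad \ep=\sqrt{c_L^2-c^2}.
\]
The linearization of \eqref{TW} at $u=1$ is $M_c(D)n=0$. As $c\uparrow c_L$, small waves should therefore concentrate on the frequencies where $M_{c_L}$ vanishes. We consider two regimes.
\begin{itemize}
\item[(P)] \emph{Phonon regime.} For some $\alpha\ge1$,
\[
M_{c_L}(\xi)\asymp\min\{|\xi|^{2\alpha},|\xi|^2\}+|\xi_\perp|^2/|\xi|^2 .
\]
\item[(R)] \emph{Roton regime.} $M_0(\xi)=m(|\xi|)$, where $m$ is continuous on $[0,\infty)$, attains its minimum at exactly one point $k>0$, and is $C^2$ near $k$ with $m''(k)>0$. Then $c_L^2=m(k)$.
\end{itemize}
A radial $C^2$ symbol falls under (P) or (R) whenever the minimum of $m$ is unique and non-degenerate. The symbols $e^{-\lambda|\xi|^2}$ and $(1+\lambda|\xi|^2)^{-1}$ satisfy (P) for $0\le\lambda\le\frac12$ and (R) for $\lambda>\frac12$. The dipolar symbol $1+\lambda(3\xi_3^2/|\xi|^2-1)$, $0\le\lambda<1$, satisfies (P).

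In case (P) with $\alpha=1$ the formal limit is the KP-I equation, as for the local equation \cite{CM}. In case (R), the ansatz $n\approx\sqrt2\,\ep\re(A(\ep x)e^{ikx_1})$ leads to the Davey--Stewartson type equation (cf.\ \cite{Ci})
\begin{equation}\label{DS}
\ell(D)A=A\,\Gamma(\sigma(D))|A|^2,\qquad \ell(\zeta)=1+\frac{m''(k)}2\zeta_1^2+\frac{c_L^2}{k^2}|\zeta_\perp|^2,
\end{equation}
where, with $\beta(\sigma)=c_L^2-k^2+2c_L^2\sigma$,
\begin{equation}\label{Gamma}
\Gamma(\sigma)=\beta(\sigma)+\frac{\beta(\sigma)^2}{2(m(0)-c_L^2\sigma)}+\frac{9(c_L^2-k^2)^2}{4(m(2k)-c_L^2)} .
\end{equation}
A \emph{ground state} of \eqref{DS} is a nonzero solution in $H^1$ for which $\int\ell|\widehat A|^2$ is least. The function $\Gamma$ is convex on $[0,1]$, so its maximum there is
\[
\Gamma_*=\max\{\Gamma(0),\Gamma(1)\}.
\]
Equation \eqref{DS} has no nonzero $H^1$ solution if $\Gamma_*<0$. This suggests the picture in Table \ref{tab}, which our first two theorems confirm.

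\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
 & (P) & (R), $\Gamma_*>0$ & (R), $\Gamma_*<0$\\ \hline
formal limit & KP-I type & \eqref{DS}, focusing & \eqref{DS}, defocusing\\ \hline
small waves & existence & existence & non-existence\\ \hline
\end{tabular}
\smallskip
\caption{Small travelling waves as $c\uparrow c_L$}\label{tab}
\end{table}

\begin{thm}[Non-existence]\label{thm-non}
Assume {\rm(R)} and $\Gamma_*<0$. There is $\delta_0>0$ such that for $0\le c\le c_L$, every solution $u\in\mathcal E$ of \eqref{TW} with $\||u|^2-1\|_{\infty}+\|\nabla u\|_{\infty}\le\delta_0$ is constant.
\end{thm}

For example, $\Gamma_*<0$ if $k=1$, $m(0)=10$, $m(1)=\frac1{10}$ and $m(2)=4$. The main result of the paper is the following.

\begin{thm}[Existence]\label{thm-ex}
Assume either {\rm(P)}, or {\rm(R)} and $\Gamma_*>0$. There is $c_0<c_L$ such that for every $c\in(c_0,c_L)$, equation \eqref{TW} has a nonconstant solution $u_c\in\mathcal E$ with
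\[
\||u_c|^2-1\|_{\infty}+\|\nabla u_c\|_{\infty}\le C\ep^{1/2}.
\]
In case {\rm(R)}, every sequence $c\uparrow c_L$ has a subsequence along which, after translations,
\begin{equation}\label{profile}
\big\||u_c|^2-1-\sqrt2\,\ep\re\big(A(\ep x)e^{ikx_1}\big)\big\|_{2}=o(\ep^{1-N/2})
\end{equation}
for some ground state $A$ of \eqref{DS}.
\end{thm}

The wave packet in \eqref{profile} has $L^2$ norm of order $\ep^{1-N/2}$, so it is the leading term. Since $\beta(1)=2\widehat W(ke_1)+2c_L^2$, the condition $\Gamma_*>0$ is automatic when $\widehat W(ke_1)\ge0$. Thus Theorem \ref{thm-ex} covers the three families of kernels above for all the stated $\lambda$. It also allows $\widehat W$ to change sign, in which case the energy need not be bounded below. When $\widehat W\ge0$, we can add a global statement that needs neither (P) nor (R).

\begin{thm}[Almost every speed]\label{thm-ae}
If $\widehat W\ge0$, then \eqref{TW} has a nonconstant solution in $\mathcal E$ for almost every $c\in(0,c_L)$.
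\end{thm}

The perturbative viewpoint of Theorem \ref{thm-ex} is suggested by the work of Choi, Hong and Seok \cite{CHS} on the pseudo-relativistic Schr\"odinger equation. They treat a supercritical equation as a perturbation of an $H^1$-subcritical limit equation, estimate the symbol uniformly in the parameter, and run a contraction in a space of bounded functions. Our situation is parallel. In hydrodynamic variables the nonlinear terms of \eqref{TW} are not controlled by the quadratic part of the action, whereas both limit equations are subcritical for $N\le3$.

Our construction, however, is variational. The contraction in \cite{CHS} uses non-degeneracy of the limiting ground state, which we do not have. We therefore use a contraction only away from the critical frequencies, and solve the remaining equation by a mountain pass argument. Reductions of this kind were developed for water waves by Buffoni, Groves and Wahl\'en \cite{BGW} and by Ehrnstr\"om and Groves \cite{EG}. Theorem \ref{thm-ae} is independent of this scheme. It uses Struwe's monotonicity trick \cite{St}, as do \cite{BeR,dLL}, and a splitting of the phase in the spirit of G\'erard \cite{Ge}.

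Section \ref{sec-sym} contains the estimates on $M_c$. Theorems \ref{thm-ex}, \ref{thm-non} and \ref{thm-ae} are proved in Sections \ref{sec-ex}, \ref{sec-non} and \ref{sec-ae}. In Section \ref{sec-rem} we compute the energy of the roton waves and list what remains open.

We write $\|\cdot\|_q$ for the $L^q$ norm and $\langle\cdot,\cdot\rangle$ for the real $L^2$ product. The Fourier transform is unitary, and the \emph{spectrum} of a function is the support of its Fourier transform. In Sections \ref{sec-sym}--\ref{sec-non}, constants do not depend on $c$.

\section{Symbol calculus for the linearized operator}\label{sec-sym}

Let $\xi_0=ke_1$ in case (R). We define a set of critical frequencies $\Omega$, the degree $p$ of the limiting nonlinear energy, and an effective dimension $\nu$:
\[
\begin{array}{llll}
\text{(P):}&\Omega=\{|\xi|\le1\},&p=3,&\nu=N-1+N/\alpha,\\[2pt]
\text{(R):}&\Omega=\{|\xi-\xi_0|\le k/5\}\cup\{|\xi+\xi_0|\le k/5\},&p=4,&\nu=N .
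\end{array}
\]
Since $N\le3$, we have $\nu\le\frac{2p}{p-2}-1$ in both cases. This is the subcriticality of the limit. For $\ep\le1$ it gives
\[
\tau:=\ep^{\frac p{p-2}-\frac\nu2}\le\ep^{1/2}.
\]

\begin{lem}[Pointwise bounds]\label{lem-pt}
Let $c_L/2\le c\le c_L$.
\begin{enumerate}
\item $M_c\asymp M_{c_L}+\ep^2$ on $\R^N$, and $M_c\asymp1+|\xi|^2$ outside $\Omega$.
\item $|\{\xi\in\Omega:M_{c_L}(\xi)\le t^2\}|\le Ct^\nu$ for $t>0$.
\item In case {\rm(R)} with $\ep>0$, the symbol $\ell_\ep(\zeta)=\ep^{-2}M_c(\xi_0+\ep\zeta)$ satisfies $\ell_\ep\asymp\ell$ for $|\zeta|\le k/(5\ep)$, and $\ell_\ep\to\ell$ locally uniformly as $\ep\to0$.
\end{enumerate}
\end{lem}

\begin{proof}
The first claim in (1) follows from \eqref{stable}, from $M_{c_L}\geq0$, and from
\begin{equation}\label{convex}
M_c=M_{c_L}+\ep^2\sigma=\frac{c^2}{c_L^2}M_{c_L}+\frac{\ep^2}{c_L^2}M_0 .
\end{equation}
In case (P) the second claim is immediate. The set in (2) lies in $\{|\xi|\le Ct^{1/\alpha},\ |\xi_\perp|\le Ct|\xi|\}$, which has measure at most $Ct^\nu$. In case (R),
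\begin{equation}\label{radial}
M_{c_L}(\xi)=m(|\xi|)-m(k)+c_L^2\frac{|\xi_\perp|^2}{|\xi|^2}\asymp\operatorname{dist}(\xi,\{\pm\xi_0\})^2 .
\end{equation}
This gives (1), (2) and $\ell_\ep\asymp\ell$. The limit of $\ell_\ep$ follows from Taylor's formula for $m$ at $k$.
\end{proof}

Let $X$ be the space of real $L^2$ functions with spectrum in $\Omega$. For $c<c_L$ it is a Hilbert space with the norm $\|f\|_c^2=\int M_c|\hat f|^2$.

\begin{prop}[Uniform Sobolev inequalities]\label{prop-sob}
For small $\ep>0$ and $f\in X$,
\[
\|f\|_p^p\le C\tau^{2-p}\|f\|_c^p,\qquad \|f\|_{W^{2,\infty}}\le C\ep^{1/2}\tau^{-1}\|f\|_c .
\]
\end{prop}

\begin{proof}
By Lemma \ref{lem-pt} and the layer cake formula, for $s>0$,
\[
\int_\Omega M_c^{-s}\,d\xi\le C\int_0^1(\ep^2+t^2)^{-s}t^{\nu-1}\,dt .
\]
For $s=p/(p-2)$ we have $\nu<2s$, so the right side is at most $C\ep^{\nu-2s}=C\tau^{-2}$. The Hausdorff--Young and H\"older inequalities give $\|f\|_p\le C\tau^{-1/s}\|f\|_c$, which is the first claim.

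Since $\Omega$ is bounded, $\|f\|_{W^{2,\infty}}\le C\|\hat f\|_1\le C\|f\|_c(\int_\Omega M_c^{-1})^{1/2}$. If $\nu>2$, the last integral is bounded, and $1\le\ep\tau^{-2}$. If $\nu\le2$, it is at most $C\ep^{\nu-2}|\log\ep|\le C\ep\tau^{-2}$.
\end{proof}

\section{Existence result}\label{sec-ex}

We rewrite \eqref{TW} in \S\ref{ss-hyd} and split it into two equations in \S\ref{ss-set}. The leading nonlinear term is identified in \S\ref{ss-nl} and \S\ref{ss-lead}. The two equations are solved in \S\ref{ss-con} and \S\ref{ss-mp}, and the limit $c\uparrow c_L$ is taken in \S\ref{ss-lim}.

\subsection{Reduction to hydrodynamic form}\label{ss-hyd}
Write $u=\sqrt{1+n}\,e^{i\theta}$ and $v=2\nabla\theta$. Separating real and imaginary parts turns \eqref{TW} into
\begin{equation}\label{hydro}
\begin{gathered}
-\dv\frac{\nabla n}{1+n}-\frac{|\nabla n|^2}{2(1+n)^2}+\frac{|v|^2}2+cv_1+2W*n=0,\\
\dv\big((1+n)v+cne_1\big)=0 .
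\end{gathered}
\end{equation}
For $Z=(n,q,v)\in\R\times\R^N\times\R^N$ with $|n|<1$, put
\[
G(Z)=\frac n2\Big(|v|^2-\frac{|q|^2}{1+n}\Big).
\]
Its Taylor series begins with the cubic and quartic terms
\[
G_3=\tfrac12n(|v|^2-|q|^2),\qquad G_4=\tfrac12n^2|q|^2 .
\]
We write $G'=(G_n,G_q,G_v)$ for its gradient. Let $\Pi$ be the projection onto gradient fields, with symbol $\xi\otimes\xi/|\xi|^2$, and let
\[
\Lambda n=\big(n,\nabla n,-c\Pi(ne_1)\big),\qquad\text{with symbol }\ \Lambda(\xi)=\big(1,\,i\xi,\,-c\xi_1\xi/|\xi|^2\big).
\]
Suppose $Z=(n,\nabla n,v)\in L^2\cap L^\infty$ and $\|n\|_\infty\le\frac12$. The two equations in \eqref{hydro} read $M_0(D)n+cv_1+G_n-\dv G_q=0$ and $v=-c\Pi(ne_1)-\Pi G_v$. Inserting the second into the first, we obtain the equivalent system
\begin{equation}\label{sys}
M_c(D)n+\Lambda^*G'(Z)=0,\qquad Z=\Lambda n-\big(0,0,\Pi G_v(Z)\big).
\end{equation}
Conversely, for a solution of \eqref{sys} with $Z\in H^2$ and $\|Z\|_\infty\le\frac12$, the last component of $Z$ is a gradient $2\nabla\theta$, and $u=\sqrt{1+n}\,e^{i\theta}\in\mathcal E$ solves \eqref{TW}.

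\subsection{Setup for contraction}\label{ss-set}
Let $\chi$ be an even function with $0\le\chi\le1$ which vanishes outside $\Omega$, and for which $(1-\chi)(1+|\xi|^2)/M_c$ is bounded. Then
\[
K=\Lambda\,\frac{1-\chi}{M_c}(D)\,\Lambda^*+\operatorname{diag}(0,0,\Pi)
\]
is a self-adjoint multiplier with bounded symbol. If $(n,Z)$ solves \eqref{sys}, then $f=\chi(D)n$, $F=\Lambda f$ and $Y=Z-F$ satisfy
\begin{align}
Y&=-KG'(F+Y),\label{eqY}\\
M_c(D)f&=-\chi(D)\Lambda^*G'(F+Y).\label{eqf}
\end{align}
Conversely, a solution $(f,Y)$ of these equations gives the solution
\begin{equation}\label{back}
Z=F+Y,\qquad n=f-\frac{1-\chi}{M_c}(D)\Lambda^*G'(Z)
\end{equation}
of \eqref{sys}. In this section we take $\chi=\mathbf 1_\Omega$, so $K$ is bounded uniformly in $c$ by Lemma \ref{lem-pt}. Other choices of $\chi$ appear in Section \ref{sec-non}.

We always write $F=\Lambda f$ and $\Phi=\Lambda\phi$ for $f,\phi\in X$. The symbol of $\Lambda$ is bounded on $\Omega$, so the left sides in Proposition \ref{prop-sob} may be replaced by the same norms of $F$.

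\subsection{Nonlinear term bounds}\label{ss-nl}
Define a homogeneous polynomial of degree $p$ on $X$ by
\[
\Q(f)=\begin{cases}-\int G_3(F)&\text{in case (P)},\\[2pt]
\frac12\langle KG_3'(F),G_3'(F)\rangle-\int G_4(F)&\text{in case (R)}.\end{cases}
\]
In case (R), the spectrum of $G_3'(F)$ lies within distance $2k/5$ of $\{0,\pm2\xi_0\}$, so it does not meet $\Omega$. Hence $\Q$ does not depend on $\chi$, and $\langle G_3'(F),\Phi\rangle=0$. In both cases, for small $\ep>0$,
\begin{equation}\label{Qbound}
|\Q(f)|\le C\|F\|_p^p\le C\tau^{2-p}\|f\|_c^p .
\end{equation}

\begin{lem}\label{lem-nl}
Let $\chi$ be as in \S\ref{ss-set} and $f,\phi\in X$. Let $Y\in L^2$ solve \eqref{eqY} with $\|F\|_\infty+\|Y\|_\infty\le\delta$. If $\delta$ is small, then $\|Y\|_2\le C\|F\|_4^2$ and
\[
\big|\langle G'(F+Y),\Phi\rangle+\Q'(f)\phi\big|\le
\begin{cases}C\|F\|_4^3\|\Phi\|_4&\text{in case {\rm(P)}},\\ C\delta^{1/2}\|F\|_4^3\|\Phi\|_4&\text{in case {\rm(R)}}.\end{cases}
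\]
The constants and the smallness of $\delta$ depend only on a bound for $K$.
\end{lem}

\begin{proof}
Pointwise,
\begin{equation}\label{first}
|G'(F+Y)-G_3'(F)|\le C(|F|^3+|F||Y|+|Y|^2)\le C\delta(|F|^2+|Y|).
\end{equation}
With \eqref{eqY} and the inequality $\|Y\|_4^2\le\|Y\|_\infty\|Y\|_2$, this gives
\begin{equation}\label{Yest}
\|Y\|_2\le C\|F\|_4^2,\qquad\|Y\|_4\le C\delta^{1/2}\|F\|_4,\qquad\|Y+KG_3'(F)\|_2\le C\delta\|F\|_4^2 .
\end{equation}
Case (P) follows from the first inequality in \eqref{first}, \eqref{Yest} and H\"older's inequality.

In case (R) we expand one order further:
\[
G'(F+Y)=G_3'(F)+G_3''(F)Y+G_4'(F)+O\big(|Y|^2+\delta|F||Y|+\delta|F|^3\big).
\]
Pair this with $\Phi$. The first term contributes zero. By \eqref{Yest}, the last contributes at most $C\delta^{1/2}\|F\|_4^3\|\Phi\|_4$, and within the same error we may replace $Y$ by $-KG_3'(F)$ in the second. What remains is
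\[
-\langle KG_3'(F),G_3''(F)\Phi\rangle+\langle G_4'(F),\Phi\rangle=-\Q'(f)\phi .\qedhere
\]
\end{proof}

\subsection{Comparison with the limit problem}\label{ss-lead}

\begin{lem}\label{lem-packet}
Assume {\rm(R)} and $c_L/2\le c\le c_L$. Let $f=\re(ae^{ikx_1})$, where $a\in L^2$ has spectrum in $\{|\zeta|\le d\}$ and $d\le k/5$. Then $\|F\|_4\le C\|a\|_4$, and
\[
\Q(f)=\tfrac1{16}\big\langle\Gamma(\sigma(D))|a|^2,|a|^2\big\rangle+o(1)\|a\|_4^4\qquad\text{as }d+\ep\to0,
\]
uniformly in $a$.
\end{lem}

\begin{proof}
We have $F=\re(e^{ikx_1}\Lambda(\xi_0+D)a)$. Put $F_0=\re(ae^{ikx_1}\Lambda(\xi_0))$, where $\Lambda(\xi_0)=(1,ike_1,-ce_1)$. Multiply $\Lambda(\xi_0+\zeta)-\Lambda(\xi_0)$ by a smooth cutoff at scale $d$ which equals $1$ for $|\zeta|\le d$ and $0$ for $|\zeta|\ge2d$. The derivatives of order $j\geq0$ of the product are bounded by $C_jd|\zeta|^{-j}$. By the H\"ormander--Mikhlin theorem, $\|F-F_0\|_4\le Cd\|a\|_4$. This proves the first claim, and lets us replace $F$ by $F_0$ in $\Q$ with error $O(d)\|a\|_4^4$.

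Since $\int a^4e^{4ikx_1}=0$, we have $\int G_4(F_0)=\frac{k^2}{16}\|a\|_4^4$. From $G_3'=(\frac12(|v|^2-|q|^2),-nq,nv)$ we get $G_3'(F_0)=|a|^2g_0+\re(a^2e^{2ikx_1}g_2)$, where
\[
g_0=\Big(\frac{c^2-k^2}4,\,0,\,-\frac c2e_1\Big),\qquad g_2=\Big(\frac{c^2+k^2}4,\,-\frac{ik}2e_1,\,-\frac c2e_1\Big).
\]
The two summands have disjoint spectra, within distance $2d$ of $0$ and of $\pm2\xi_0$ respectively. Moreover
\[
\Lambda(\xi)^*g_0=\tfrac14\big(c^2-k^2+2c^2\sigma(\xi)\big),\qquad\Lambda(2\xi_0)^*g_2=\tfrac34(c^2-k^2).
\]
By continuity of $m$ it follows that, uniformly for $|\xi|\le2d$,
\begin{align*}
g_0^*K(\xi)g_0&=\frac{\beta(\sigma)^2}{16(m(0)-c_L^2\sigma)}+\frac{c_L^2\sigma}4+o(1)=:\kappa_0(\sigma)+o(1),\qquad\sigma=\sigma(\xi),\\
g_2^*K(2\xi_0+\xi)g_2&=\frac{9(c_L^2-k^2)^2}{16(m(2k)-c_L^2)}+\frac{c_L^2}4+o(1)=:\kappa_2+o(1).
\end{align*}
Therefore
\[
\Q(f)=\tfrac12\big\langle\kappa_0(\sigma(D))|a|^2,|a|^2\big\rangle+\Big(\frac{\kappa_2}4-\frac{k^2}{16}+o(1)\Big)\|a\|_4^4 .
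\]
Finally, $8\kappa_0+4\kappa_2-k^2=\Gamma$ by \eqref{Gamma}.
\end{proof}

In case (R), every $f\in X$ can be written uniquely as
\[
f=T_\ep A:=\sqrt2\,\ep\re\big(A(\ep x)e^{ikx_1}\big),
\]
where $A\in L^2$ has spectrum in $\{|\zeta|\le k/(5\ep)\}$. Put $\Q_0(A)=\frac14\langle\Gamma(\sigma(D))|A|^2,|A|^2\rangle$. We claim that, uniformly in $A$ as $\ep\to0$,
\begin{equation}\label{compare}
\tau^{-2}\|T_\ep A\|_c^2=\int\ell_\ep|\widehat A|^2,\qquad\tau^{-2}\Q(T_\ep A)=\Q_0(A)+o(1)\|A\|_{H^1}^4 .
\end{equation}
The first identity is a change of variables. For the second, both quartic forms are bounded by $C\|A\|_4^4$, and by polarization their symmetric multilinear forms are bounded in $L^4$ too. The part of $A$ with frequencies $|\zeta|>\ep^{-1/2}$ has $L^4$ norm at most $C\ep^{1/8}\|A\|_{H^1}$, because $H^{3/4}\subset L^4$. We may therefore discard it, and Lemma \ref{lem-packet} with $d=\ep^{1/2}$ applies to the rest. By polarization again, the second relation in \eqref{compare} may be differentiated in $A$.

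Define
\[
S_c=\inf\{\|f\|_c^2:\ f\in X\setminus\{0\},\ \|f\|_c^2=p\Q(f)\}=\inf_{\Q(f)>0}\Big(\frac{\|f\|_c^p}{p\Q(f)}\Big)^{\frac2{p-2}} .
\]
In case (R), define $S_*$ in the same way on $H^1$, with $\int\ell|\widehat A|^2$ and $\Q_0$ in place of $\|f\|_c^2$ and $\Q$.

\begin{lem}\label{lem-S}
Under the hypotheses of Theorem \ref{thm-ex}, $S_c\asymp\tau^2$ for small $\ep$. In case {\rm(R)}, $\limsup_{\ep\to0}\tau^{-2}S_c\le S_*<\infty$.
\end{lem}

\begin{proof}
The lower bound follows from \eqref{Qbound}.

In case (R), take $B\in H^1\setminus\{0\}$ and $B_t(x)=B(tx_1,x_\perp)$. By dominated convergence, $4t\Q_0(B_t)$ tends to $\Gamma(1)\|B\|_4^4$ as $t\to\infty$ and to $\Gamma(0)\|B\|_4^4$ as $t\to0$. As $\Gamma_*>0$, the form $\Q_0$ takes positive values, so $S_*<\infty$. Functions with compact spectrum are dense in $H^1$. Using them in \eqref{compare} gives the bound on the upper limit.

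In case (P), choose an even $\widehat A\ge0$ in $C_c^\infty(\{\zeta_1\ne0\})$ which is positive at $e_1$ and at $2e_1$. Then $A$ is real and $\int A^3>0$. Put
\[
f(x)=-\ep^2A(\ep^{1/\alpha}x_1,\ep^{1+1/\alpha}x_\perp).
\]
On its spectrum, $M_c\le C\ep^2$ and $\Lambda(\xi)=(1,0,-ce_1)+O(\ep^{1/\alpha})$. Thus $\|f\|_c\le C\tau$, and Proposition \ref{prop-sob} gives $\|F-(f,0,-cfe_1)\|_3=o(\tau^{2/3})$. Hence $\Q(f)=(\frac12c_L^2\int A^3+o(1))\tau^2$, and $S_c\le C\tau^2$.
\end{proof}

\subsection{Construction of a solution to \eqref{eqY}}\label{ss-con}
Fix $R$ such that $2S_c\le R^2\tau^2$ for all small $\ep$, and let $\mathcal B=\{f\in X:\|f\|_c<3R\tau\}$.

\begin{prop}\label{prop-con}
Let $\ep$ be small. For each $f\in\mathcal B$, equation \eqref{eqY} has a unique solution $Y=Y(f)$ with $\|Y\|_{H^2}\le\ep^{1/3}$, and $\|Y(f)\|_{H^2}\le C\tau$. The pair $(f,Y(f))$ solves \eqref{eqf} if and only if $f$ is a critical point of
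\[
\mathcal I(f)=\tfrac12\|f\|_c^2-\Q(f)+\mathcal R(f).
\]
Here $\mathcal R\in C^1(\mathcal B)$ is translation invariant, $\mathcal R(0)=0$, and
\begin{equation}\label{rem}
|\mathcal R'(f)\phi|\le C\ep^{1/4}\|f\|_c\|\phi\|_c .
\end{equation}
\end{prop}

\begin{proof}
By Proposition \ref{prop-sob}, and $\|F\|_4^4\le\|F\|_\infty\|F\|_3^3$ in case (P), every $f\in X$ satisfies
\begin{equation}\label{L4}
\|F\|_4^4\le\begin{cases}C\ep^{1/2}\tau^{-2}\|f\|_c^4&\text{in case (P)},\\ C\tau^{-2}\|f\|_c^4&\text{in case (R)}.\end{cases}
\end{equation}
Let $f\in\mathcal B$, so that $\|F\|_{W^{2,\infty}}\le C\ep^{1/2}$. The function $G'$ vanishes to second order at $0$, and the spectrum of $F$ lies in a fixed ball. The chain rule and Bernstein's inequality give
\[
\|G'(F)\|_{H^2}\le C\|F\|_{W^{2,4}}^2\le C\|F\|_4^2\le C\tau\le C\ep^{1/2}.
\]
Since $N\le3$, the space $H^2$ is an algebra contained in $L^\infty$. If $\|Y\|_{H^2}\le\ep^{1/3}$, multiplication by any component of $F+Y$ has norm at most $C\ep^{1/3}$ on $H^2$. The same holds for $G''(F+Y)$, since $G''$ is a convergent power series without constant term. Hence $Y\mapsto-KG'(F+Y)$ maps this ball into itself with Lipschitz constant $C\ep^{1/3}$. Its fixed point has norm at most $C\tau$. For fixed $c$ we have $X\subset H^2$ continuously, so $Y(f)$ is smooth in $f$ by the implicit function theorem.

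With $Z=F+Y(f)$, set
\[
\mathcal N(f)=\int G(Z)+\tfrac12\langle KG'(Z),G'(Z)\rangle,\qquad\mathcal R=\mathcal N+\Q .
\]
Let $\dot Y=Y'(f)\phi$. Since $KG'(Z)=-Y$ and $K$ is self-adjoint,
\[
\mathcal N'(f)\phi=\langle G'(Z),\Phi+\dot Y\rangle-\langle G'(Z),\dot Y\rangle=\langle G'(Z),\Phi\rangle .
\]
So $\mathcal I'(f)=0$ is exactly \eqref{eqf}. Finally, \eqref{rem} follows from Lemma \ref{lem-nl} with $\delta=C\ep^{1/2}$, and from \eqref{L4} applied to $f$ and to $\phi$.
\end{proof}

\subsection{Construction of a solution $u_c$ to \eqref{TW}}\label{ss-mp}
Choose a smooth $\psi$ with $\psi=1$ on $[0,1]$ and $\psi=0$ on $[4,\infty)$. On all of $X$ define
\[
\widetilde{\mathcal R}(f)=\psi\Big(\frac{\|f\|_c^2}{R^2\tau^2}\Big)\mathcal R(f),\qquad\widetilde{\mathcal I}(f)=\tfrac12\|f\|_c^2-\Q(f)+\widetilde{\mathcal R}(f).
\]
By \eqref{rem}, $|\widetilde{\mathcal R}(f)|\le\kappa\|f\|_c^2$ and $\|\widetilde{\mathcal R}'(f)\|\le\kappa\|f\|_c$, with $\kappa=C\ep^{1/4}$. We now fix a small $\ep$.

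By \eqref{Qbound}, $\widetilde{\mathcal I}$ has a positive lower bound on a small sphere about $0$. Pick $f_0\neq0$ with $p\Q(f_0)=\|f_0\|_c^2\le(1+\kappa)S_c$. Then
\[
\widetilde{\mathcal I}(tf_0)\le\Big(\frac{1+2\kappa}2t^2-\frac{t^p}p\Big)\|f_0\|_c^2\qquad(t\ge0),
\]
which is negative for large $t$. The mountain pass theorem without compactness \cite[Theorem 1.15]{W} gives a sequence $f_j$ with
\[
\widetilde{\mathcal I}'(f_j)\to0,\qquad\widetilde{\mathcal I}(f_j)\to\mu,\qquad0<\mu\le(1+C\kappa)\big(\tfrac12-\tfrac1p\big)S_c .
\]
Since $\widetilde{\mathcal I}(f)-\frac1p\widetilde{\mathcal I}'(f)f\ge(\frac12-\frac1p-2\kappa)\|f\|_c^2$, we obtain
\begin{equation}\label{size}
\limsup_{j\to\infty}\|f_j\|_c^2\le(1+C\kappa)S_c<R^2\tau^2 .
\end{equation}
Thus $\widetilde{\mathcal I}=\mathcal I$ near $f_j$ for large $j$.

As $\mu>0$, the norms $\|f_j\|_c$ stay away from zero. Also
\[
(1-\kappa)\|f_j\|_c^2-o(1)\le p\Q(f_j)\le C\|F_j\|_\infty^{p-2}\|F_j\|_2^2 ,
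\]
and $\|F_j\|_2$ is bounded because $\ep$ is fixed. After translations we may therefore assume $\liminf|F_j(0)|>0$. Pass to a subsequence with $f_j\rightharpoonup f_c$ in $X$ and $Y(f_j)\rightharpoonup Y_c$ in $H^2$. The map $f\mapsto F(0)$ is linear and bounded on $X$, so $f_c\ne0$.

The functions $Z_j=F_j+Y(f_j)$ converge to $Z_c=F_c+Y_c$ weakly in $H^2$, hence locally uniformly. Consequently $G'(Z_j)\rightharpoonup G'(Z_c)$ in $L^2$. We may pass to the limit in \eqref{eqY} and in $\mathcal I'(f_j)\to0$. It follows that $Y_c=Y(f_c)$ and that $(f_c,Y_c)$ solves \eqref{eqf}.

By \eqref{back} and \S\ref{ss-hyd} we obtain a solution $u_c\in\mathcal E$ of \eqref{TW}. It is not constant, since $\chi(D)(|u_c|^2-1)=f_c\neq0$. The bound $\|Z_c\|_\infty\le C\ep^{1/2}$ gives the first estimate of Theorem \ref{thm-ex}.

\subsection{The limit profile}\label{ss-lim}
Assume (R), write $f_c=T_\ep A_c$, and let $c\uparrow c_L$ along a sequence. By \eqref{size} and Lemma \ref{lem-S},
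\begin{equation}\label{upper}
\limsup\int\ell_\ep|\widehat A_c|^2\le S_* .
\end{equation}
In particular $A_c$ is bounded in $H^1$. From $\mathcal I'(f_c)=0$, \eqref{compare} and \eqref{rem},
\begin{equation}\label{almost}
\langle\ell_\ep(D)A_c,B\rangle=\Q_0'(A_c)B+o(1)\|A_c\|_{H^1}\|B\|_{H^1}
\end{equation}
uniformly for $B$ with spectrum in $\{|\zeta|\le k/(5\ep)\}$. The choice $B=A_c$ gives $\|A_c\|_{H^1}^2\le C\|A_c\|_4^4$. As $A_c\ne0$, the norm $\|A_c\|_4$ is bounded below.

We use Lions' lemma \cite[Lemma 1.21]{W}: if a sequence is bounded in $H^1$ and all its sequences of translates tend weakly to zero, then it tends to zero in $L^4$. Translating $u_c$ translates $A_c$ and multiplies it by a constant of modulus one. So, after translations and along a subsequence, $A_c\rightharpoonup A\ne0$ in $H^1$.

Then $|A_c|^2\rightharpoonup|A|^2$ in $L^2$, and $A_c\bar B\to A\bar B$ in $L^2$ whenever $\widehat B\in C_c^\infty$. Passing to the limit in \eqref{almost} shows that $A$ solves \eqref{DS}. Every nonzero solution satisfies $\int\ell|\widehat A|^2=4\Q_0(A)$, and hence $\int\ell|\widehat A|^2\ge S_*$. On the other hand, $\ell_\ep^{1/2}\widehat A_c\rightharpoonup\ell^{1/2}\widehat A$ in $L^2$. By \eqref{upper} this convergence is strong and $\int\ell|\widehat A|^2=S_*$. Thus $A$ is a ground state, and $A_c\to A$ in $H^1$ by Lemma \ref{lem-pt}(3).

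Since $\||u_c|^2-1-f_c\|_2\le\|Y_c\|_2\le C\ep^{2-N/2}$, we obtain \eqref{profile}. Theorem \ref{thm-ex} is proved. \qed

\section{Non-existence result}\label{sec-non}

Lemmas \ref{lem-nl} and \ref{lem-packet} require no bound on the energy, so they apply to all small waves.

\begin{proof}[Proof of Theorem \ref{thm-non}]
Let $u$ be as in the theorem, with $\delta_0\le\frac12$. It is Lipschitz, has no zeros, and lies in $H^2_{loc}$ by \eqref{TW}. So $u=\sqrt{1+n}\,e^{i\theta}$, and $Z=(n,\nabla n,2\nabla\theta)\in L^2$ solves \eqref{sys} with $\|Z\|_\infty\le C\delta_0$. We must show $Z=0$.

By Lemma \ref{lem-packet} there are $d\in(0,k/5]$ and a small $\ep_0>0$ such that
\begin{equation}\label{defoc}
\Q\big(\re(ae^{ikx_1})\big)\le-\frac{|\Gamma_*|}{32}\|a\|_4^4
\end{equation}
whenever $0\le\ep\le\ep_0$ and $a$ has spectrum in $\{|\zeta|\le d\}$.

If $\ep\ge\ep_0$, then $M_c\ge C^{-1}(1+|\xi|^2)$ by \eqref{convex}, and we may take $\chi=0$ in \S\ref{ss-set}. Then $Z=-KG'(Z)$, so $\|Z\|_2\le C\delta_0\|Z\|_2$, and $Z=0$ for small $\delta_0$.

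If $\ep\le\ep_0$, fix a smooth $\chi$ which equals $1$ near $\pm\xi_0$ and is supported within distance $d$ of these points. By \eqref{radial}, $K$ is bounded uniformly in $c$. Write $f=\chi(D)n=\re(ae^{ikx_1})$. The symbol $\chi\Lambda$ is smooth and compactly supported, so $\|F\|_\infty\le C\delta_0$, and hence also $\|Y\|_\infty\le C\delta_0$. Pair the first equation in \eqref{sys} with $f$. Using $M_c\geq0$, Lemma \ref{lem-nl} with $\phi=f$, and \eqref{defoc}, we get
\[
0=\int\chi M_c|\hat n|^2+\langle G'(Z),F\rangle\ge-4\Q(f)-C\delta_0^{1/2}\|F\|_4^4\ge\Big(\frac{|\Gamma_*|}8-C\delta_0^{1/2}\Big)\|a\|_4^4 .
\]
For small $\delta_0$ this forces $a=0$. Then $F=0$, and $Y=0$ by Lemma \ref{lem-nl}.
\end{proof}

\section{Existence at almost every speed}\label{sec-ae}

In this section $\widehat W\ge0$, and $u$ may have zeros. For $u\in1+H^1$ define
\[
P(u)=\tfrac12\langle i\partial_1u,u-1\rangle,\qquad I_s(u)=sE(u)-P(u).
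\]
The Euler--Lagrange equation of $I_s$ is \eqref{TW} with $c=1/s$. The energy does not control the phase in $L^2$, so we add the phase gradient as a variable. On
\[
\mathcal H=\{(z,b)\in H^1(\R^N;\mathbb C)\times H^2(\R^N;\R^N):\ \Pi b=b\}
\]
define, with $n=2\re z+|z|^2$, the continuous polynomials
\[
E(z,b)=\tfrac12\|\nabla z+ib(1+z)\|_2^2+\tfrac14\langle W*n,n\rangle,\qquad P(z,b)=\tfrac12\langle i\partial_1z,z\rangle-\tfrac12\langle n,b_1\rangle,
\]
and $I_s(z,b)=sE(z,b)-P(z,b)$. If $\theta\in H^3$ is real and $u=e^{i\theta}(1+z)$, then $u\in1+H^1$ and
\begin{equation}\label{gauge}
E(u)=E(z,\nabla\theta),\qquad P(u)=P(z,\nabla\theta).
\end{equation}
Indeed, the two momentum densities are integrable and differ by $\frac12\partial_1(\im u-\im z-\theta)$, and $\im u-\im z-\theta\in L^1$.

Fix a Schwartz function $\varrho\ge0$ with $\int\varrho=1$ and spectrum in $\{|\xi|^2\le m_0/2\}$. Put $\tilde u=\varrho*u$.

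\begin{lem}\label{lem-dec}
Let $u\in1+H^1$ with $E(u)\le L$. Then
\[
\|u-\tilde u\|_{H^1}+\|\nabla\tilde u\|_{H^3}+\||\tilde u|^2-1\|_{H^2}+\||u|^2-1\|_2\le C_LE(u)^{1/2}.
\]
If also $|\tilde u|\ge\frac12$, then $u=e^{i\theta}(1+z)$ with $\theta\in H^3$, $\|(z,\nabla\theta)\|_{\mathcal H}\le C_LE(u)^{1/2}$, and
\[
|\nabla\theta|\le2|\nabla\tilde u|,\qquad|z|\le\big||\tilde u|-1\big|+|u-\tilde u| .
\]
\end{lem}

\begin{proof}
The first two terms are bounded by $C\|\nabla u\|_2$. By \eqref{stable}, $\widehat W\ge m_0/4$ on the spectrum of $\varrho$, so $\|\varrho*(|u|^2-1)\|_{H^2}\le CE(u)^{1/2}$. The function
\[
\varrho*|u|^2-|\tilde u|^2=\frac12\iint\varrho(y)\varrho(y')|u(\cdot-y)-u(\cdot-y')|^2\,dy\,dy'
\]
has $L^1$ norm at most $C\|\nabla u\|_2^2$ and spectrum in a fixed ball. Its $H^2$ norm is thus at most $CE(u)$. This bounds the third term, and with it $\|\tilde u\|_\infty$. The fourth is bounded by expanding $|\tilde u+(u-\tilde u)|^2$ and using $H^1\subset L^4$.

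If $|\tilde u|\ge\frac12$, write $\tilde u=|\tilde u|e^{i\theta}$. Since $\tilde u\to1$ at infinity and $N\ge2$, we may assume $\theta\to0$ there. Then $\theta\in L^2$. The remaining claims follow from $\nabla\theta=\im(\nabla\tilde u/\tilde u)$ and $z=|\tilde u|-1+e^{-i\theta}(u-\tilde u)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-ae}]
\emph{Step 1: the mountain pass.} Write $z=z_1+iz_2$ and $b'=b+\nabla z_2$. The quadratic parts of $E(z,b)$ and $P(z,b)$ are
\[
E_2=\tfrac12\langle M_0(D)z_1,z_1\rangle+\tfrac12\|b'\|_2^2,\qquad P_2=-\langle z_1,b'_1\rangle .
\]
Since $b'$ is a gradient and $c_L^2\sigma\le M_0$, we have $c_L|P_2|\le E_2$. If $E(u)$ is small, then $|\tilde u|\ge\frac12$ by Lemma \ref{lem-dec}. That lemma and \eqref{gauge} then give
\begin{equation}\label{landau}
c_L|P(u)|\le E(u)+CE(u)^{3/2}.
\end{equation}

Fix $c_1\in(0,c_L)$. Let $\varphi_r$ be a cutoff with uniformly bounded gradient, equal to $1$ on the ball $B_r$ and to $0$ outside $B_{r+1}$. For $u_*=1+\varphi_r(e^{-ic_1x_1/2}-1)$, the function $|u_*|^2-1$ is bounded and supported in the shell between the two balls. Hence
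\[
E(u_*)-c_1P(u_*)=-\tfrac18c_1^2|B_r|+O(r^{N-1})<0
\]
for large $r$. For $1/c_L<s<1/c_1$, let $\mu(s)$ be the infimum of $\max_\gamma I_s$ over paths $\gamma$ in $1+H^1$ from $1$ to $u_*$. We have $I_s(u_*)<0$, while by \eqref{landau} $I_s$ dominates a positive multiple of $E$ where $E$ is small. Thus $\mu(s)>0$.

The same value $\mu(s)$ results if we use paths in $\mathcal H$ from $(0,0)$ to $(u_*-1,0)$. Indeed, on such a path we may replace $b$ by $\mathbf 1_{|D|\ge\delta}\,b$, which converges to $b$ uniformly along the path as $\delta\to0$. This field is the gradient of an $H^3$ function depending continuously on $b$, and \eqref{gauge} applies.

Since $E\ge0$, the function $\mu$ is nondecreasing, hence differentiable almost everywhere. As $c_1$ is arbitrary, it suffices to find a nonconstant solution at each point $s$ of differentiability.

\emph{Step 2: almost critical points of bounded energy.} Let $\delta_j\downarrow0$, $L=\mu'(s)+2$ and $\eta_j=L\delta_j$. For large $j$ there are paths $\gamma_j$ in $1+H^1$ on which $I_s\le I_{s+\delta_j}\le\mu(s)+\eta_j$. Let $\Sigma_j$ be the set of points of $\gamma_j$ where $I_s\ge\mu(s)-\eta_j$, regarded as a subset of $\mathcal H$ with $b=0$. On $\Sigma_j$ we have $E=(I_{s+\delta_j}-I_s)/\delta_j\le2L$.

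There is $(z_j,b_j)\in\mathcal H$ within distance $2\sqrt{\eta_j}$ of $\Sigma_j$ such that
\[
|I_s(z_j,b_j)-\mu(s)|\le2\eta_j,\qquad\|I_s'(z_j,b_j)\|<8\sqrt{\eta_j}.
\]
Otherwise the quantitative deformation lemma \cite[Lemma 2.3]{W} would deform $\gamma_j$, with fixed endpoints, into a path in $\mathcal H$ on which $I_s\le\mu(s)-\eta_j$.

Clearly $b_j\to0$ in $H^2$. By Lemma \ref{lem-dec} the functions $u$ in $\Sigma_j$ are bounded in $L^\infty+H^1$, with $\nabla u$ and $|u|^2-1$ bounded in $L^2$. So $E(z_j,b_j)$ is bounded. After an arbitrarily small perturbation, $b_j=\nabla\vartheta_j$ with $\vartheta_j\in H^3$. By \eqref{gauge}, the functions $u_j=e^{i\vartheta_j}(1+z_j)$ have bounded energy, $I_s(u_j)\to\mu(s)$, and
\begin{equation}\label{PS}
|I_s'(u_j)(h+i\phi u_j)|\le o(1)\big(\|h\|_{H^1}+\|\nabla\phi\|_{H^2}\big)
\end{equation}
for all $h\in H^1$ and all real $\phi\in H^3$.

\emph{Step 3: a nonconstant limit.} By Lemma \ref{lem-dec}, any sequence of translates of $u_j$ has a subsequence converging to some $u\in\mathcal E$, weakly in $H^1_{loc}$ and strongly in $L^2_{loc}$. Along it, $|u_j|^2-1$ and its convolution with $W$ converge weakly in $L^2$. By \eqref{PS}, $u$ solves \eqref{TW}.

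Suppose that all such limits are constants, necessarily of modulus one. The corresponding translates of $\tilde u_j$ converge to the same constants in $C^1_{loc}$. Therefore
\[
\||\tilde u_j|-1\|_\infty+\|\nabla\tilde u_j\|_\infty\to0,\qquad\|u_j-\tilde u_j\|_4\to0,
\]
the latter by Lions' lemma. Lemma \ref{lem-dec} now gives a new representation $u_j=e^{i\theta_j}(1+w_j)$, with $(w_j,\nabla\theta_j)$ bounded in $\mathcal H$ and $\|\nabla\theta_j\|_\infty+\|w_j\|_4\to0$.

On bounded subsets of $\mathcal H$, the cubic and quartic parts of $I_s(z,b)$ are $O(\|b\|_\infty+\|z\|_4^2)$. Hence
\[
2\mu(s)+o(1)=\frac d{dt}\Big|_{t=1}I_s(tw_j,t\nabla\theta_j)=I_s'(u_j)\big(e^{i\theta_j}w_j+i\theta_ju_j\big)=o(1)
\]
by \eqref{PS}. This contradicts $\mu(s)>0$.
\end{proof}

\section{Concluding remarks}\label{sec-rem}

The profile \eqref{profile} determines the energy of the roton waves.

\begin{prop}
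In case {\rm(R)}, along the subsequence in Theorem \ref{thm-ex},
\[
E(u_c)=\Big(\frac{c_L^2}4\|A\|_2^2+o(1)\Big)\ep^{2-N}.
\]
\end{prop}

\begin{proof}
We have $4E(u_c)=\frac12\langle M_0(D)n,n\rangle+\frac12\|v\|_2^2+\int G(Z_c)$ and $\|f_c\|_2^2=\ep^{2-N}\|A_c\|_2^2$. Since $\|Y_c\|_2\le C\ep^{2-N/2}$ and $\|Z_c\|_\infty\to0$,
\[
4E(u_c)=\tfrac12\|f_c\|_c^2+c^2\langle\sigma(D)f_c,f_c\rangle+o(\ep^{2-N}).
\]
Now $\|f_c\|_c^2\le C\ep^{4-N}$, and $0\le1-\sigma\le M_c/c_L^2$ by \eqref{radial}. The claim follows.
\end{proof}

In the plane, then, the amplitude of these waves vanishes at the Landau speed while their energy stays bounded away from zero. This differs from the local equation, whose planar waves can have arbitrarily small energy \cite{BGS}.

Several questions are not settled here. We have not treated the borderline case $\Gamma_*=0$, nor uniqueness or stability of $u_c$. Theorem \ref{thm-non} does not exclude large waves. Finally, for $\widehat W\geq0$ under (P) or (R), Theorem \ref{thm-ex} removes the exceptional null set of Theorem \ref{thm-ae} only near $c_L$. We do not know whether that set is empty.

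\end{document}
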